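\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\PJ}{P\!J_{\mathrm{loc}}}
\newcommand{\JF}{\mathbb{JF}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\head}[1]{\paragraph{\textit{\textmd{#1}}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{open}{Open problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{A short proof of symmetry breaking for local minimizers of a free discontinuity problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

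\begin{abstract}
We consider a functional on piecewise constant functions that charges each jump by the power $\theta\in[0,1)$ of its height, and adds the squared $L^2$ distance from a linear function. Gobbino and Picenni proved that staircases are entire local minimizers in every dimension and that, for $\theta=0$, there are also minimizers that are not one-dimensional.

We give a short proof of their theorem. After subtracting a null Lagrangian, we slice the remaining energy along lines parallel to the steps. On each line it is then enough to look at the first and the last jump. Neither a two-dimensional calibration nor a density theorem is needed.

With one further elementary inequality, the same argument gives symmetry breaking for every $\theta\in[0,1)$, which was left as an open problem.

\bigskip
\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):} 49Q20, 49K10
\end{abstract}

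\section{Introduction}

Let $d\geq 2$ be an integer, and let $\PJ(\R^d)$ be the space of pure jump functions, namely functions that vary only through their jumps (see Section~\ref{sec:statements}). We write $S_u$ for the jump set of such a function $u$, and $u^-<u^+$ for its values on the two sides of $S_u$. For parameters
\begin{equation}
\theta\in[0,1),\qquad \alpha>0,\qquad \beta>0,\qquad \xi\in\R^d\setminus\{0\},
\label{hp:param}
\end{equation}
we consider the functional
\begin{equation}
\JF(\Omega,u):=\alpha\int_{S_u\cap\Omega}(u^+-u^-)^\theta\,d\Hd+
\beta\int_\Omega(u(x)-\langle\xi,x\rangle)^2\,dx.
\label{defn:JF}
\end{equation}
We call $u\in\PJ(\R^d)$ an \emph{entire local minimizer} if $\JF(\Omega,u)\leq\JF(\Omega,v)$ whenever $\Omega\subseteq\R^d$ is open, $v\in\PJ(\R^d)$, and $v=u$ outside a compact subset of $\Omega$.

The natural candidates are staircases that climb in the direction $\xi$. M.~Gobbino and N.~Picenni proved in~\cite[Theorem~2.5]{GP} that staircases with steps of the right size are indeed minimizers, and that for $\theta=0$ they are not the only ones. Their example, the \emph{bi-staircase}, consists of two staircases that are out of phase by half a step and meet along a periodic interface.

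The aim of this paper is to give a simpler proof of that result, restated below as Theorem~\ref{thm:main}. We then show in Theorem~\ref{thm:all} that the restriction $\theta=0$ can be removed, which answers~\cite[Open problem~1]{GP}.

\head{Motivation}

In one dimension, entire local minimizers of~\eqref{defn:JF} describe the microstructure of minimizers of regularized Perona-Malik functionals. A second order regularization leads to $\theta=1/2$ (see~\cite{GP-PM}), and a discretization leads to $\theta=0$ (see~\cite{Pic}). In that dimension every entire local minimizer is a staircase~\cite[Theorem~2.2]{GP}. This classification is a separate result, which we neither use nor reprove. Symmetry breaking means that it has no direct analogue for $d\geq 2$.

\head{Overview of the technique}

Let $\xi$ point in the direction $x_1$. The proof rests on three observations.
\begin{itemize}
\item \emph{Only the jumps matter.} By the chain rule, the energy is at least a boundary term plus the integral of a nonnegative function over the jump set, with equality for all our candidates. We call this integral the \emph{excess}. Staircases have zero excess, and so they are minimizers.

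\item \emph{The excess can be sliced.} By the Cauchy--Schwarz inequality, the excess controls the integral, over all lines in the direction $x_2$, of the total cost of the jumps met by the line, for an explicit cost function. For the bi-staircase this estimate is an equality, and almost every line meets exactly one jump.

\item \emph{One jump is cheapest.} For $\theta=0$, if a competitor jumps more than once along a line, then its first and last jumps alone cost at least as much as the single jump of the bi-staircase. This comes down to the inequality $(1-2p)(1-2q)\geq 0$ for $p,q\leq 1/2$.
\end{itemize}

\head{Comparison with earlier work}

We take from~\cite{GP} the bi-staircase and the truncated cubic $\varphi$ that calibrates one-dimensional staircases, as well as the observation that the slope of the interface is determined by the increments of $\varphi$. Every property of these objects that we need is proved here. The first observation above is the one-dimensional calibration of~\cite{GP} written as a chain rule, and thus an instance of the method of G.~Alberti, G.~Bouchitt\'e and G.~Dal Maso~\cite{ABDM}. Slicing is a standard source of lower bounds, and it was developed as a tool for proving area minimization by G.~Lawlor~\cite{Lawlor}.

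The two proofs differ in the treatment of the bi-staircase. In~\cite[Section~5]{GP} it is calibrated by a family of differential forms in the plane. This requires a second potential, which is built from a piecewise affine function and then checked against a two-point inequality and against continuity and matching conditions. The calibration gives minimality among competitors with regular level sets. General competitors are reached through the density theorem of~\cite{BCG}, adapted so as to preserve the boundary values, and higher dimensions through a separate extension result. The second and third observations replace all these steps, and they apply directly to arbitrary competitors in any dimension.

\head{Structure of the paper}

Section~\ref{sec:statements} contains the statements and the two textbook facts on which we rely. The proof of Theorem~\ref{thm:main} occupies Section~\ref{sec:staircases}, for staircases, and Section~\ref{sec:exotic}, for the bi-staircase. Section~\ref{sec:all} deals with positive exponents, and is not needed for Theorem~\ref{thm:main}. Section~\ref{sec:open} discusses what remains open.

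\section{Notation and statements}\label{sec:statements}

\head{Pure jump functions}

Our reference for $SBV$ functions is~\cite{AFP}. As in~\cite{GP}, a measurable function $u:\R^d\to\R$ belongs to $\PJ(\R^d)$ if, on every bounded open set, all its truncations $\min\{\max\{u,-L\},L\}$ are in $SBV$ and have approximate gradient equal to zero almost everywhere. We denote by $u^-$ and $u^+$ the approximate lower and upper limits of $u$, and by $S_u$ the set where $u^-<u^+$. For an $SBV$ function, $u^\pm$ are the one-sided traces at $\Hd$-almost every point of $S_u$, and $\nu=(\nu_1,\ldots,\nu_d)$ denotes the unit normal pointing to the side of $u^+$.

Let $Q=(-R,R)^d$ be a cube. We use the following two facts.
\begin{itemize}
\item \emph{Chain rule} (\cite[Theorems~3.96 and~3.99]{AFP}, valid also for $d=1$). If $w\in SBV(Q)$ and $\psi:\R\to\R$ is Lipschitz continuous, then $\psi(w)\in SBV(Q)$, and
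\begin{equation}
D[\psi(w)]=\psi'(w)\nabla w\,dx+\big(\psi(w^+)-\psi(w^-)\big)\,\nu\,\Hd|_{S_w},
\label{chain}
\end{equation}
where $\psi'(w)\nabla w$ means zero at points where $\nabla w=0$.

\item \emph{Slicing} (\cite[Section~3.11, in particular Theorems~3.107 and~3.108]{AFP}). For $x'=(x_1,x_3,\ldots,x_d)\in Q':=(-R,R)^{d-1}$, let $\ell(x')$ be the segment of $Q$ obtained by letting $x_2$ vary. Let $v\in SBV(Q)$ with $\nabla v=0$. Then, for almost every $x'$, the restriction of $v$ to $\ell(x')$ is an $SBV$ function with zero approximate derivative, with jump set $S_v\cap\ell(x')$, and with lower and upper limits $v^-$ and $v^+$ at its jump points. Moreover, for every Borel function $\eta\geq 0$,
\begin{equation}
\int_{S_v}\eta\,|\nu_2|\,d\Hd=\int_{Q'}\sum_{x\in S_v\cap\ell(x')}\eta(x)\,dx'.
\label{slicing}
\end{equation}
\end{itemize}

\head{Staircases}

The terminology is that of~\cite{GP-PM,GP}.

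\begin{defn}[Staircases]
Let $S(t):=2\lfloor(t+1)/2\rfloor$, so that $S(t)$ is an even integer nearest to $t$. Given $H>0$, $V>0$ and a unit vector $\omega\in\R^d$, the \emph{oblique translations of the $(H,V)$-staircase in the direction $\omega$} are the functions
\[
x\mapsto V\,S\!\left(\frac{\langle\omega,x\rangle}{H}-\tau\right)+V\tau,
\qquad \tau\in[-1,1].
\]
\end{defn}

\head{Main results}

The first statement is~\cite[Theorem~2.5]{GP}.

\begin{thm}[Gobbino--Picenni]\label{thm:main}
Let $d\geq 2$, let the parameters be as in~\eqref{hp:param}, and let
\begin{equation}
M:=\|\xi\|,\qquad
H:=\left(\frac{3(1-\theta)\alpha}{(2M)^{2-\theta}\beta}\right)^{1/(3-\theta)},\qquad
V:=MH.
\label{defn:HV}
\end{equation}
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item Every oblique translation of the $(H,V)$-staircase in the direction $\xi/M$ is an entire local minimizer of~\eqref{defn:JF}.
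\item For $\theta=0$, the functional~\eqref{defn:JF} has entire local minimizers that are not of this form.
\end{enumerate}
\end{thm}

To our knowledge, the second statement is new.

\begin{thm}[Symmetry breaking for all exponents]\label{thm:all}
Statement~(2) of Theorem~\ref{thm:main} holds for every $\theta\in[0,1)$. After a rotation and a rescaling, an example is the bi-staircase of Definition~\ref{defn:bi}.
\end{thm}

\section{Staircases (proof of Theorem~\ref{thm:main}, statement~(1))}\label{sec:staircases}

From now on we set $\ep:=1-\theta\in(0,1]$, and
\[
c(a,b):=\left(\frac{b-a}{2}\right)^\theta\qquad\forall a<b.
\]

\head{Step 1 -- Reduction of the parameters and of the competitors}

We rotate so that $\xi=Me_1$, and we replace $u(x)$ by $u(Hx)/V$. From~\eqref{defn:HV} we get $\beta V^2H=\frac{3\ep}{4}\,\alpha(2V)^\theta$. Hence, up to the factor $\alpha(2V)^\theta H^{d-1}$, the functional becomes
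\begin{equation}
\E(\Omega,u):=\int_{S_u\cap\Omega}c(u^-,u^+)\,d\Hd+\frac{3\ep}{4}\int_\Omega(u-x_1)^2\,dx,
\label{defn:E}
\end{equation}
and the staircases of the theorem become the functions $S(x_1-\tau)+\tau$.

We call $u\in\PJ(\R^d)$ a \emph{candidate} if $|u-x_1|\leq 1$ and its energy is finite on bounded sets. A \emph{competitor} for $u$ in $Q=(-R,R)^d$ is a function $v\in SBV(Q)$ such that $\nabla v=0$, $\E(Q,v)<+\infty$, and $v=u$ outside a compact subset of $Q$.

A candidate $u$ is an entire local minimizer as soon as $\E(Q,u)\leq\E(Q,v)$ for all large $R$ and all competitors. Indeed, let $v\in\PJ(\R^d)$ coincide with $u$ outside a compact set $K\subseteq\Omega$, and take a large cube $Q\supseteq K$. If $\E(Q,v)$ is finite, the truncation of $v$ at the levels $\pm(R+1)$ is a competitor with no more energy in $Q$ than $v$. So $\E(Q,u)\leq\E(Q,v)$ in every case. Now subtract the common finite energy of $Q\setminus K$, and add the common energy of $\Omega\setminus K$.

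\head{Step 2 -- The truncated cubic}

Following~\cite[Section~3]{GP}, up to a factor $4$, we set
\[
\varphi(s):=\frac14\int_0^s\max\{2+\ep-3\ep r^2,0\}\,dr,
\qquad
\delta(a,b):=\varphi(b)-\varphi(a).
\]
The function $\varphi$ is odd, nondecreasing and of class $C^1$, and $\varphi(1)=1/2$. It is a cubic polynomial in $[-\sigma,\sigma]$, where $\sigma:=\sqrt{(2+\ep)/(3\ep)}\geq 1$, and it is constant on each side of this interval.

\begin{lemma}\label{lemma:cubic}
For every $a<b$ we have $0\leq\delta(a,b)\leq c(a,b)$. Moreover, $\delta(-1,1)=c(-1,1)=1$.
\end{lemma}

\begin{proof}
Only $\delta\leq c$ needs a proof. Projecting $a$ and $b$ onto $[-\sigma,\sigma]$ preserves $\delta$ and does not increase $b-a$, so we can assume that $-\sigma\leq a<b\leq\sigma$. With $B:=(b-a)/2$ and $m:=(a+b)/2$ we find
\begin{equation}
\delta(a,b)=B\left(1+\frac\ep2(1-B^2-3m^2)\right).
\label{eqn:delta}
\end{equation}
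By convexity,
\begin{equation}
r^{-p}\geq 1+p(1-r)\qquad\forall r>0,\quad\forall p>0.
\label{bernoulli}
\end{equation}
Taking $r=B^2$ and $p=\ep/2$, we conclude that $\delta(a,b)\leq B^{1-\ep}=c(a,b)$.
\end{proof}

\head{Step 3 -- The excess}

Given a competitor $v$ in $Q$, we write $s:=v-x_1$, and we define the \emph{excess}
\[
\X(v):=\int_{S_v\cap Q}\big[c(s^-,s^+)-\delta(s^-,s^+)\,\nu_1\big]\,d\Hd.
\]
It is nonnegative by Lemma~\ref{lemma:cubic}.

\begin{prop}[Reduction to the excess]\label{prop:excess}
If $u$ is a candidate and $v$ is a competitor for $u$ in $Q$, then
\[
\E(Q,v)-\E(Q,u)\geq\X(v)-\X(u).
\]
\end{prop}

\begin{proof}
By the definition of $\varphi$ we have $\frac{3\ep}{4}s^2\geq\frac{2+\ep}{4}-\varphi'(s)$, with equality where $|s|\leq 1$. Since $\nabla s=-e_1$, the chain rule~\eqref{chain} gives
\[
D_1[\varphi(s)](Q)=-\int_Q\varphi'(s)\,dx+\int_{S_v\cap Q}\delta(s^-,s^+)\,\nu_1\,d\Hd.
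\]
Therefore
\[
\E(Q,v)\geq\X(v)+\frac{2+\ep}{4}\,|Q|+D_1[\varphi(v-x_1)](Q),
\]
with equality when $v=u$. The last term is the same for $u$ and $v$, because $\varphi(v-x_1)-\varphi(u-x_1)$ is a $BV$ function with compact support in $Q$.
\end{proof}

The staircase $u=S(x_1-\tau)+\tau$ is a candidate, and on its jump set $(s^-,s^+)=(-1,1)$ and $\nu=e_1$. Thus $\X(u)=0\leq\X(v)$ for every competitor $v$, and statement~(1) follows. \qed

\section{Exotic minimizers (proof of Theorem~\ref{thm:main}, statement~(2))}\label{sec:exotic}

The assumption $\theta=0$ enters this section only through Lemma~\ref{lemma:first-last}.

\head{Step 1 -- Definition of the bi-staircase}

By Lemma~\ref{lemma:cubic} we can define the \emph{cost} of a jump as
\[
\rho(a,b):=\sqrt{c(a,b)^2-\delta(a,b)^2}\qquad\forall a<b.
\]
At a point with $x_1=k+t$, where $k\in\Z$ and $t\in[0,1]$, a jump between the values $k$ and $k+1$ corresponds to $(s^-,s^+)=(-t,1-t)$. For this pair, the values of $c$, $\delta$ and $\rho$ are respectively
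\begin{equation}
\kappa:=2^{-\theta},\qquad
g(t):=\varphi(t)+\varphi(1-t)=\frac12+\frac{3\ep}{4}t(1-t),\qquad
h(t):=\sqrt{\kappa^2-g(t)^2}.
\label{defn:gh}
\end{equation}
The function $h$ is positive in $[0,1]$, because $g\leq\frac12+\frac{3\ep}{16}$, while
\begin{equation}
2\kappa=2^\ep\geq 1+\ep\log 2\geq 1+\ep/2.
\label{est:kappa}
\end{equation}

\begin{defn}[Bi-staircase, see {\cite[Definition~5.1]{GP}}]\label{defn:bi}
Let $f:\R\to\R$ be the $2$-periodic Lipschitz function such that $f(0)=0$ and
\[
f'(k+t)=(-1)^k\,\frac{g(t)}{h(t)}\qquad\forall k\in\Z,\quad\forall t\in(0,1).
\]
The \emph{bi-staircase} is the function $\widehat S:\R^d\to\R$ given by
\[
\widehat S(x):=
\begin{cases}
S(x_1) & \text{if }x_2>f(x_1),\\
S(x_1-1)+1 & \text{if }x_2\leq f(x_1).
\end{cases}
\]
\end{defn}

In words, $\widehat S$ rounds $x_1$ to the nearest even integer above the graph of $f$, and to the nearest odd integer below it. It is a candidate. Since it depends on $x_2$, it is not one of the staircases of statement~(1).

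\head{Step 2 -- One jump is cheapest}

Let $t\in(0,1)$. A \emph{$t$-transition} is an $SBV$ function $w$ on a bounded open interval, with zero approximate derivative and $\sum_{S_w}c(w^-,w^+)<+\infty$, which equals $-t$ near one endpoint and $1-t$ near the other one. The property that we need is
\begin{equation}
\sum_{S_w}\rho(w^-,w^+)\geq h(t)
\qquad\text{for every $t\in(0,1)$ and every $t$-transition $w$.}
\label{one-jump}
\end{equation}

\begin{lemma}\label{lemma:first-last}
Property~\eqref{one-jump} holds for $\theta=0$.
\end{lemma}

\begin{proof}
In this case $c\equiv 1$, so that $w$ has finitely many jumps. Moreover $\sigma=1$, so that $|\varphi|\leq 1/2$. If there is only one jump, \eqref{one-jump} is an equality.

Otherwise, set $p:=\varphi(t)$ and $q:=\varphi(1-t)$, both in $[0,1/2]$, and consider the first and the last jump. One of them has $-t$ as a one-sided value, and hence it has $\delta\leq\frac12+p$. The other one has $1-t$ as a one-sided value, and hence it has $\delta\leq\frac12+q$. Their costs $\rho_1$ and $\rho_2$ therefore satisfy
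\begin{align*}
(\rho_1+\rho_2)^2\geq\rho_1^2+\rho_2^2
&\geq 2-\left(\tfrac12+p\right)^2-\left(\tfrac12+q\right)^2\\
&=1-(p+q)^2+\tfrac12(1-2p)(1-2q)\\
&\geq 1-(p+q)^2=h(t)^2.\qedhere
\end{align*}
\end{proof}

\head{Step 3 -- Slicing the excess}

\begin{prop}[Minimality of the bi-staircase]\label{prop:bi}
Let $\theta\in[0,1)$ be an exponent for which~\eqref{one-jump} holds. Then $\widehat S$ is an entire local minimizer of~\eqref{defn:E}.
\end{prop}

\begin{proof}
Let $R>\max|f|$, and let $v$ be a competitor for $\widehat S$ in $Q$. Since $\delta^2+\rho^2=c^2$, the Cauchy--Schwarz inequality gives
\begin{equation}
c-\delta\,\nu_1\geq\rho\,|\nu_2|,
\qquad\text{with equality if }(\nu_1,|\nu_2|)=(\delta,\rho)/c.
\label{CS}
\end{equation}

Consider a segment $\ell(x')$ with $x_1=k+t$, where $k\in\Z$ and $t\in(0,1)$. The function $\widehat S$ equals $k$ near one of its ends and $k+1$ near the other. Hence, for almost every $x'$, the restriction of $s=v-x_1$ to $\ell(x')$ is a $t$-transition (the sum of the values of $c$ is finite by~\eqref{slicing}, because $v$ has finite energy). Applying~\eqref{CS}, \eqref{slicing} and~\eqref{one-jump} in this order, we obtain
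\begin{equation}
\X(v)\geq\int_{Q'}\sum_{S_v\cap\ell(x')}\rho(s^-,s^+)\,dx'
\geq\int_{Q'}h(x_1-\lfloor x_1\rfloor)\,dx'.
\label{est:main}
\end{equation}

We claim that both inequalities are equalities when $v=\widehat S$. For the second one this is true because every segment with $x_1\notin\Z$ contains exactly one jump. For the first one, we check the equality condition in~\eqref{CS} on the two parts that make up the jump set, up to an $\Hd$-negligible set.
\begin{itemize}
\item On the part contained in the hyperplanes $x_1\in\Z$, we have $(s^-,s^+)=(-1,1)$. Hence $(c,\delta,\rho)=(1,1,0)$, while $\nu=e_1$.
\item On the graph $x_2=f(x_1)$, with $x_1=k+t$, we have $(c,\delta,\rho)=(\kappa,g(t),h(t))$. The larger value $k+1$ lies below the graph if $k$ is even, and above it if $k$ is odd. Thus $\nu=\kappa^{-1}\big(g(t),(-1)^{k+1}h(t),0,\ldots,0\big)$.
\end{itemize}

The right-hand side of~\eqref{est:main} does not depend on $v$. It follows that $\X(v)\geq\X(\widehat S)$, and we conclude by Proposition~\ref{prop:excess}.
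\end{proof}

By Lemma~\ref{lemma:first-last} and Proposition~\ref{prop:bi}, for $\theta=0$ the function $\widehat S$ is an entire local minimizer, and hence so are its translations in the direction $x_2$. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{General exponents (proof of Theorem~\ref{thm:all})}\label{sec:all}

By Proposition~\ref{prop:bi}, it is enough to prove~\eqref{one-jump} for every $\theta\in[0,1)$. For $\theta>0$ small jumps are cheap, so that all the jumps have to be counted. We do this by comparing their costs with the increments of a triangular wave.

\head{Step 1 -- Properties of $h$}

\begin{lemma}\label{lemma:h}
In $[0,1/2]$ the function $h$ is nonincreasing and convex, and it satisfies $-h'\leq 2h$. Moreover, $4h(0)^2\leq\ep(2+\ep)$.
\end{lemma}

\begin{proof}
Monotonicity is clear from~\eqref{defn:gh}, and $4h(0)^2=4^\ep-1\leq(1+\ep)^2-1$. By~\eqref{est:kappa},
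\[
g'+4g=2+\ep\left(\tfrac34+\tfrac32t-3t^2\right)\leq 2+\tfrac{15}{16}\ep\leq 4\kappa,
\]
and therefore $-hh'=gg'\leq 4g(\kappa-g)\leq 2(\kappa+g)(\kappa-g)=2h^2$.

For the convexity, set $r:=(1-2t)^2$. Differentiating $h^2=\kappa^2-g^2$ twice, and using $g\geq 1/2$, we find
\[
h^3h''=-gg''h^2-\kappa^2(g')^2\geq\frac{3\ep}{4}\left(h^2-\frac{3\ep}{4}\kappa^2r\right).
\]
Now $h^2=\kappa^2-\big(\frac12+\frac{3\ep}{16}(1-r)\big)^2$ is a positive concave function of $r\in[0,1]$, and so it is at least $r$ times its value at $r=1$. That value is $\kappa^2(1-4^{-\ep})$, and $1-4^{-\ep}\geq 3\ep/4$ by concavity in $\ep\in[0,1]$. Hence $h''\geq 0$.
\end{proof}

\head{Step 2 -- A lower bound for the cost of a jump}

From~\eqref{eqn:delta} and $\delta\geq 0$ we see that
\begin{equation}
\rho(n-B,n+B)\leq\rho(m-B,m+B)
\qquad\text{whenever } B>0\text{ and }|n|\leq|m|\leq\sigma-B.
\label{rho-monot}
\end{equation}

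\begin{lemma}\label{lemma:rho}
Let $B>0$ and $y:=\dist(B,\Z)$, and let $n\in[0,y]$ be such that $B+n\leq\sigma$. Then
\[
\rho(n-B,n+B)\geq 2y\,h(y-n).
\]
\end{lemma}

\begin{proof}
We set $e(B):=B^\theta-B-\frac\ep2B(1-B^2)$, so that in the notation of~\eqref{eqn:delta}
\begin{equation}
c(a,b)-\delta(a,b)=e(B)+\frac{3\ep}{2}Bm^2.
\label{eqn:e}
\end{equation}
We have $e(1)=e'(1)=0$. The function $e''(B)=\ep(3B-\theta B^{\theta-2})$ is increasing and concave for $B>0$, and $e''(1)=\ep(2+\ep)\geq 4h(0)^2$. We distinguish three cases.

\medskip
\emph{Case $B\leq 1/2$.} Here $y=B$. Set $t:=B-n$, $P:=\delta(n-B,n+B)/B$, and $P_0:=2g(t)$. Both $P$ and $P_0$ lie in $[0,1+\ep/2]\subseteq[0,4^\ep]$, and
\[
P-P_0=\frac\ep2\big(1-4B^2-3t(1-2B)\big)\leq\frac\ep2(1-4B^2).
\]
From~\eqref{bernoulli} with $r=4B^2$ and $p=\ep$ it follows that
\[
P^2-P_0^2\leq 4^\ep\ep(1-4B^2)\leq B^{-2\ep}-4^\ep.
\]
Hence $\rho(n-B,n+B)^2=B^2(B^{-2\ep}-P^2)\geq B^2(4^\ep-P_0^2)=4B^2h(t)^2$.

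\medskip
\emph{Case $1/2<B<1$.} Here $y=1-B$. Set $\lambda:=n/y\in[0,1]$, and for $\tau\in[0,1/2]$ consider
\[
a_\tau:=\lambda\tau-(1-\tau)\in[-1,0],\qquad b_\tau:=\lambda\tau+(1-\tau)\in[0,1].
\]
We write $\rho^2=(c-\delta)(c+\delta)$, and we apply~\eqref{eqn:e} and Taylor's formula to the first factor. We obtain $\rho(a_\tau,b_\tau)=\tau\sqrt{U(\tau)W(\tau)}$, where
\begin{align*}
U(\tau)&:=\int_0^1(1-r)\,e''(1-r\tau)\,dr+\frac{3\ep}{2}\lambda^2(1-\tau),\\
W(\tau)&:=(1-\tau)^\theta+\varphi(b_\tau)+\varphi(-a_\tau).
\end{align*}
Both functions are nonnegative by Lemma~\ref{lemma:cubic}. They are concave because $e''$ and $\varphi$ are concave on the positive half-line. Their geometric mean $G:=\sqrt{UW}$ is therefore concave in $[0,1/2]$. At the endpoints,
\[
G(0)\geq\sqrt{e''(1)}\geq 2h(0),\qquad
G(1/2)=2\rho(a_{1/2},b_{1/2})=2h\big((1-\lambda)/2\big).
\]
The concavity of $G$ and the convexity of $h$ now give
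\[
G(y)\geq 2\Big[(1-2y)\,h(0)+2y\,h\big((1-\lambda)/2\big)\Big]\geq 2h(y-n).
\]
This is the claim, because $\rho(n-B,n+B)=y\,G(y)$.

\medskip
\emph{Case $B\geq 1$.} Here $y\leq B-1$. Since $e(B)\geq\frac12e''(1)(B-1)^2$ and $\varphi(B)\geq 1/2$, from~\eqref{rho-monot} we deduce that
\[
\rho(n-B,n+B)^2\geq\rho(-B,B)^2=e(B)\big(B^\theta+2\varphi(B)\big)\geq e''(1)\,y^2\geq 4y^2h(0)^2,
\]
and we conclude because $h(0)\geq h(y-n)$.
\end{proof}

\head{Step 3 -- Comparison with a triangular wave}

Let $T(z):=\dist(z,2\Z)$. We claim that
\begin{equation}
h(t)\,|T(t+b)-T(t+a)|\leq\rho(a,b)
\qquad\text{whenever } t\in(0,1)\text{ and }-\sigma\leq a<b\leq\sigma.
\label{est:wave}
\end{equation}

Let $B$ and $m$ be as in~\eqref{eqn:delta}, and set
\[
y:=\dist(B,\Z),\quad n:=\min\{|m|,y\},\quad t_0:=\min\{t,1-t\},\quad r:=\min\{t_0,y-n\}.
\]
The function $T$ is even, $2$-periodic and $1$-Lipschitz. Hence $|T(z_2)-T(z_1)|\leq\dist(z_2\pm z_1,2\Z)$ for both choices of the sign, and so
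\[
|T(t+b)-T(t+a)|\leq 2\min\{y,\,t_0+|m|\}=2(r+n).
\]
By Lemma~\ref{lemma:h} we have $h(t)=h(t_0)\leq h(r)$. Moreover, $\tau\mapsto(\tau+n)h(\tau)$ is nondecreasing in $[0,y-n]$, because there $\tau+n\leq 1/2$, so that its derivative is at least $h+h'/2\geq 0$. Consequently, the left-hand side of~\eqref{est:wave} is at most
\[
2(r+n)\,h(r)\leq 2y\,h(y-n)\leq\rho(n-B,n+B)\leq\rho(a,b),
\]
where the last two inequalities are Lemma~\ref{lemma:rho} and~\eqref{rho-monot}. This proves the claim.

Finally, let $w$ be a $t$-transition. Truncating $w$ at the levels $\pm\sigma$ gives another $t$-transition, in which each surviving jump has the same $\delta$ and no larger $c$. We can therefore assume that $|w|\leq\sigma$. The function $T(t+w)$ equals $0$ near one endpoint and $1$ near the other one, and by~\eqref{chain} it varies only at the jumps of $w$. From~\eqref{est:wave} we conclude that
\[
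\sum_{S_w}\rho(w^-,w^+)\geq h(t)\sum_{S_w}\big|T(t+w^+)-T(t+w^-)\big|\geq h(t).
\]
This is~\eqref{one-jump}, and Theorem~\ref{thm:all} follows. \qed

\section{Open problems}\label{sec:open}

The other questions raised in~\cite[Section~6]{GP}, including the classification of all entire local minimizers for $d\geq 2$, are not settled here. The one closest to our argument is their Open problem~2.

\begin{open}[Other phase shifts]
Given $0<|\tau|<1$, does~\eqref{defn:E} have an entire local minimizer that approaches $S(x_1)$ as $x_2\to+\infty$ and $S(x_1-\tau)+\tau$ as $x_2\to-\infty$?
\end{open}

The first inequality in~\eqref{est:main} does not depend on the boundary values. What fails for other phase shifts is the optimality of a single jump. For example, if $\theta=0$ and $0<a<1$, then
\[
\rho(-1,a)+\rho(-1,1)=\rho(-1,a)<\rho(a,1),
\]
so that it is cheaper to go from $a$ to $1$ through $-1$ than directly.

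\end{document}
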